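\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf 1}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}

\title[Killed Markov chains without the direct step property]{Heat kernels and intrinsic contractivity of Markov chains\\ killed by potentials, without the direct step property}
\author{Claude}
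\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider irreducible, uniformly lazy Markov chains on a countable set which are killed by a confining potential $V$. Sharp results on their Feynman--Kac semigroups have so far required the direct step property. We remove this hypothesis and assume nothing about the range or the tails of the jumps. The heat kernel is estimated from both sides by means of one time-independent hitting kernel $H(x,z)$. Asymptotic intrinsic ultracontractivity turns out to be equivalent to the Harnack inequality $H(x,z)\le CV(z)^NH(x,o)$ and its dual. Intrinsic hypercontractivity holds if, and only if, every state $x$ lies on a loop through a fixed state $o$ whose weight is at least $cV(x)^{-N}$. On locally finite graphs, progressive intrinsic ultracontractivity is equivalent to the anti-concentration of a hitting time. We also find the time at which the heat kernel starts to factorize. The general picture differs from the direct step case. For instance, the lazy simple random walk on $\Z^d$ with an increasing radial potential $W$ is progressively intrinsically ultracontractive exactly when $\sum_k1/W(k)=\infty$, and it is intrinsically hypercontractive for suitable doubly exponential $W$.
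\end{abstract}

\maketitle

\section{Introduction}

If a Markov process is killed by a potential that grows at infinity, then its heat kernel approaches the product $\lambda_0^n\phi_0(x)\wh\phi_0(y)$ of the principal eigenvalue and the ground states. Since the work of Davies \& Simon \cite{DS}, the uniformity of this approximation has been expressed through contractivity properties of the ground-state transformed semigroup. For discrete time and space such a theory was built by Cygan, Kaleta, Schilling \& \'Sliwi\'nski \cite{CKSS}. They obtained two-sided heat kernel estimates and studied \emph{asymptotic} and \emph{progressive intrinsic ultracontractivity} (aIUC, pIUC) as well as \emph{intrinsic hypercontractivity} (IHC). In their setting pIUC always holds, and aIUC and IHC are both equivalent to
\begin{equation}\label{eq:old}
P(o,x)P(x,o)\ge c\,V(x)^{-N},\qquad x\in X,
\end{equation}
for some $c,N>0$. Here $P$ is the transition kernel, $V$ is the potential and $o$ is a fixed state.

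These results rest on the \emph{direct step property} (DSP), that is, on $P>0$ and $P^2\le C_*P$. The DSP fails for every chain of finite range, and also for random walks with Gaussian or two-sided geometric steps. For nearest-neighbour walks, \cite[Section 5]{CKSS} gives only conditions that rule out aIUC or IHC. Our aim is to decide when these properties hold for a general chain.

\medskip
The setting is as follows. Let $\{Y_n:n\in\N_0\}$ be a Markov chain on a countably infinite set $X$, let $V:X\to[1,\infty)$ have finite sublevel sets, and put
\[
U^nf(x)=\E^x\Big[f(Y_n)\prod_{k=0}^{n-1}\frac1{V(Y_k)}\Big].
\]
We keep the two auxiliary hypotheses of \cite{CKSS}, uniform laziness and boundedness of the one-step density. The DSP is replaced by irreducibility.

\medskip
In continuous time the counterpart of the DSP is the direct jump property. It underlies the criteria of Kaleta \& L\H{o}rinczi \cite{KL}, the equivalence of hyper- and ultracontractivity in \cite{KKL}, and the paper by Kaleta \& Schilling \cite{KS1}, where pIUC originates. Chen \& Wang \cite{CW1,CW2} obtained sufficient conditions without it, and Kulczycki \& Sztonyk \cite{KuSz} treated the cylindrical stable process in the plane. Recent work on related smoothing properties includes \cite{BK,SMH}. In discrete time, ground state bounds for DSP chains and for nearest-neighbour walks are due to Cygan, Kaleta \& \'Sliwi\'nski \cite{CKS}.

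Several of our tools have precedents. Paths are split at their lowest point in \cite{KuSz,CKSS}, and this splitting also lies behind the triangular factorization of stochastic matrices \cite{Hey}. The action $\rho$ below is a discrete Agmon distance, cf.\ \cite{Ag,KP}. Passing from a lower bound for the ground state to hypercontractivity is the theme of Rosen's lemma \cite{Ro,DS}, although our proof uses neither symmetry nor logarithmic Sobolev inequalities. Lyapunov functions were combined with Jensen's inequality to prove ultracontractivity in \cite{KKR}. Theorem \ref{th:nn}(c),(d) is related in spirit to the variance criterion for the tail $\sigma$-field of a one-dimensional diffusion \cite{Roe}.

\medskip
The results fall into four groups.

\subsection*{Heat kernel estimates}
Order the states by the size of $V$. Let $H(x,z)$ be the probability that the chain started at $x$ reaches $z$ before any lower state, when at each state $y$ it survives with probability $\delta V(z)/V(y)$; here $\delta\le1/2$ is fixed. Theorem \ref{th:hk} bounds the heat kernel from above by
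\[
C\lambda_0^n\phi_0(x)\wh\phi_0(y)+\delta^{-n}\sum_{z\notin B}\frac{H(x,z)\wh H(y,z)}{V(z)^{n}\pi(z)},
\]
where $B$ is a finite set and $\pi$ is the reference measure. A lower bound of the same form holds in every $\ell^p$-norm with respect to $y$ and, for reversible chains at even times, on the diagonal. Under the DSP the sum reduces to the correction term of \cite{CKSS}.

\subsection*{Necessary and sufficient conditions for aIUC and IHC}
Without the DSP, condition \eqref{eq:old} splits into two different ones. By Theorem \ref{th:aiuc}, aIUC is equivalent to a Harnack inequality for $H$ and $\wh H$ whose constant is polynomial in $V(z)$. By Theorem \ref{th:ihc}, IHC is equivalent to a version of \eqref{eq:old} in which the two-step loop is replaced by the best loop through $o$ and $x$. For steps with law comparable to $e^{-|x|^\gamma}$ the two properties coincide if $\gamma\le1$. If $\gamma>1$, then IHC holds for all sufficiently strong potentials, whereas aIUC holds for none.

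\subsection*{Progressive intrinsic ultracontractivity}
In general pIUC is not automatic. Theorem \ref{th:piuc} relates it to the atoms of the time at which the ground-state transformed chain hits $o$. For nearest-neighbour walks, pIUC holds whenever $\sum_k1/V(x_k)=\infty$ along every infinite path. This condition is also necessary on trees, and for radial potentials on $\Z^d$ (Theorem \ref{th:nn}). Thus, strengthening the potential can destroy pIUC. For the simple random walk with a radial potential, pIUC and IHC even exclude each other.

\subsection*{The time of factorization}
The chain started at $x$ and conditioned to survive reaches its quasi-stationary law at some time $t(x)$, and the heat kernel factorizes from time $t(x)+\wh t(y)$ on. Theorem \ref{th:time} expresses $t(x)$ through $H$, up to a factor arbitrarily close to $1$ and an additive constant. Theorem \ref{th:bounds} gives explicit bounds, which yield the exact asymptotics of $t(x)$ in our examples.

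\medskip
Two points remain open. As in \cite{CKSS}, the upper and lower correction terms differ by a factor $C^n$. Moreover, our condition for pIUC is sufficient for all chains, but we prove its necessity only when the columns of the transformed kernel vanish at infinity.

\subsection*{Overview}
Section \ref{sec:prel} contains the assumptions and the basic spectral facts. The heat kernel is estimated in Section \ref{sec:hk}, and the contractivity properties are characterized in Section \ref{sec:iuc}. Section \ref{sec:nn} treats nearest-neighbour walks and Section \ref{sec:erg} the time $t(x)$. Section \ref{sec:ex} applies the results to random walks on $\Z^d$; see Table \ref{tab}.

\section{Preliminaries}\label{sec:prel}

\subsection*{Markov chains and duality}
Let $P$ and $\wh P$ be sub-probability kernels on $X$ such that $\mu(x)P(x,y)=\mu(y)\wh P(y,x)$ for some $\mu:X\to(0,\infty)$. The chain is \emph{reversible} if $\wh P=P$. The following assumptions are in force throughout the paper.
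\begin{itemize}\itemsep=3pt
\item[\bfseries(A1)] $P$ is irreducible.
\item[\bfseries(A2)] $C_-:=\inf_xP(x,x)>0$.
\item[\bfseries(A3)] $\inf_x\mu(x)>0$.
\item[\bfseries(B)] $V:X\to(0,\infty)$ is confining: the set $\{V\le L\}$ is finite for every $L$.
\end{itemize}
Given (A2), condition (A3) says that $P(x,y)/\mu(y)$ is bounded. The assumptions carry over to $\wh P$. A hat marks the objects built from $(\wh P,V)$ in place of $(P,V)$, so every statement has a dual version. Multiplying $V$ by a constant does not change the properties that we study. Hence we assume $\min V=1$ and fix a state $o$ with $V(o)=1$.

\subsection*{Discrete time Feynman--Kac semigroups}
Set $U(x,y)=P(x,y)/V(x)$ and $\pi=V\mu$. Then $\pi(x)U(x,y)=\pi(y)\wh U(y,x)$, and the \emph{heat kernel} is
\[
u_n(x,y)=\frac{U^n(x,y)}{\pi(y)}=\frac{\wh U^n(y,x)}{\pi(x)},\qquad n\in\N_0.
\]
A path $\gamma=(x_0,\dots,x_m)$ has the \emph{weight} $U(\gamma)=\prod_{k<m}U(x_k,x_{k+1})\le1$. Its reversal $\gamma^*$ satisfies
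\begin{equation}\label{eq:rev}
\pi(x_0)U(\gamma)=\pi(x_m)\wh U(\gamma^*).
\end{equation}
The \emph{action} $\rho(x,y)$ is the infimum of $\log(1/U(\gamma))$ over all paths from $x$ to $y$.

\begin{lemma}\label{lem:gap}
There are $\lambda_0\in(0,1]$, $\kappa\in(0,1)$ and strictly positive $\phi_0,\wh\phi_0\in\ell^1(\pi)$ such that $U\phi_0=\lambda_0\phi_0$, $\wh U\wh\phi_0=\lambda_0\wh\phi_0$ and $\nu:=\phi_0\wh\phi_0\pi$ is a probability measure. Moreover, $\phi_0,\wh\phi_0\le C/V$ and
\begin{equation}\label{eq:gap}
\Big\|\lambda_0^{-n}U^nf-\phi_0\sum_yf(y)\wh\phi_0(y)\pi(y)\Big\|_\infty\le C\kappa^n\|f\|_\infty,\qquad n\in\N_0.
\end{equation}
\end{lemma}

\begin{proof}
By (B), $U$ is a norm limit of finite rank operators on $\ell^\infty$, and it maps $\ell^\infty$ into the space $c_0$ of functions vanishing at infinity. Its spectral radius $\lambda_0$ is the same on both spaces and lies in $[C_-,1]$. By the Krein--Rutman theorem, a positive compact operator on $c_0$ with positive spectral radius has a non-negative eigenvector for it, and so does its adjoint. We obtain $\phi_0\in c_0$ and a finite measure $\psi$ with $U\phi_0=\lambda_0\phi_0$ and $\psi U=\lambda_0\psi$. Both are strictly positive by (A1), and we normalize $\psi(\phi_0)=1$. The eigenequation gives $\phi_0\le C/V$. The kernel
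\begin{equation}\label{eq:Q}
Q(x,y)=\frac{U(x,y)\phi_0(y)}{\lambda_0\phi_0(x)}
\end{equation}
is stochastic, irreducible and aperiodic, with stationary law $\nu=\phi_0\psi$. Since $Q^n(x,\cdot)\le\nu/\nu(x)$, dominated convergence shows that $\lambda_0^{-n}U^nf=\phi_0Q^n(f/\phi_0)\to\psi(f)\phi_0$ pointwise for bounded $f$. So $\lambda_0$ is algebraically simple and no other eigenvalue has modulus $\lambda_0$. Compactness yields \eqref{eq:gap} with $\wh\phi_0:=\psi/\pi$.

By (A3), $\wh\phi_0$ is a bounded positive eigenfunction of $\wh U$. The first part of the proof gives a finite positive eigenmeasure $\wh\psi$ of $\wh U$, and pairing it with $\wh\phi_0$ shows that its eigenvalue is $\lambda_0$. Then $\wh\psi/\pi$ is a bounded $\lambda_0$-eigenfunction of $U$, hence a multiple of $\phi_0$. Thus $\phi_0\in\ell^1(\pi)$.
\end{proof}

From $\lambda_0\le1$, the eigenequations, (A3) and $\phi_0,\wh\phi_0\in\ell^1(\pi)$ we get
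\begin{gather}
\phi_0(x)\ge\phi_0(o)e^{-\rho(x,o)},\qquad \nu(x)\ge\nu(o)e^{-\rho(o,x)-\rho(x,o)},\label{eq:lowrho}\\
c\,\phi_0\wh\phi_0\le\nu\le C\min\{\phi_0,\wh\phi_0\}.\label{eq:nu}
\end{gather}

\subsection*{Intrinsic semigroups}
The \emph{intrinsic chain} has the kernel \eqref{eq:Q}. We denote its law by $\Q^x$, and we put $\tau_B=\inf\{k\ge0:Y_k\in B\}$ and $\tau_o=\tau_{\{o\}}$. The operators $Q$ and $\wh Q$ are adjoint in $\ell^2(\nu)$ and contractive on every $\ell^p(\nu)$. Define
\[
q_n(x,y)=\frac{u_n(x,y)}{\lambda_0^n\phi_0(x)\wh\phi_0(y)}=\frac{Q^n(x,y)}{\nu(y)}=\frac{\wh Q^n(y,x)}{\nu(x)},
\qquad
r_n=\frac{U^n\one}{\lambda_0^n\phi_0}=Q^n\Big(\frac1{\phi_0}\Big),
\]
and $M=\sum_y\wh\phi_0(y)\pi(y)$. In \cite{CKSS} densities are taken with respect to $\mu$. This multiplies both $u_n(x,y)$ and $\wh\phi_0(y)$ by $V(y)$ and leaves $Q$ unchanged. We note for later use that
\begin{equation}\label{eq:stay}
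Q(x,x)\ge \frac{C_-}{V(x)}\qquad\text{and}\qquad r_1\le\frac1{\lambda_0V\phi_0}.
\end{equation}
The next lemma is of a known type, cf.\ \cite{KS2} and \cite[Lemma 6.4]{CKSS}.

\begin{lemma}\label{lem:r}
For all $a,b,j\in\N_0$ and $x,y\in X$,
\begin{equation}\label{eq:r}
r_{a+j}\le M+C\kappa^jr_a,\qquad |q_{a+j+b}(x,y)-1|\le C\kappa^jr_a(x)\,\wh r_b(y).
\end{equation}
\end{lemma}

\begin{proof}
For the first bound, take $f=\one$ and $n=j$ in \eqref{eq:gap} and apply $U^a$. The choice $f=\one_{\{w\}}/\pi(w)$ and (A3) give $|\lambda_0^{-j}u_j(z,w)-\phi_0(z)\wh\phi_0(w)|\le C\kappa^j$. The second bound follows on summing this against $U^a(x,z)\wh U^b(y,w)$.
\end{proof}

\subsection*{Notation}
The letters $c,C$ denote positive constants which do not depend on the time and space variables. We write $f\asymp g$ if $cg\le f\le Cg$, and $f\sim g$ if $f/g\to1$. The limit $x\to\infty$ means that $x$ leaves every finite set. Finally, $\|\cdot\|_p$ is the norm of $\ell^p(\pi)$.

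\section{Heat kernel estimates}\label{sec:hk}

Enumerate $X$, starting with $o$, in such a way that $V$ is non-decreasing, and denote the resulting order by $\preceq$. Let $H_a(x,z)$ be the total weight of the paths $(x_0,\dots,x_a)$ from $x$ to $z$ with $x_k\succ z$ for all $k<a$. In particular, $H_0(x,z)=\one_{\{z\}}(x)$. Fix $\delta\in(0,1/2]$.

\begin{definition}
Let $\sigma_z=\inf\{k\ge0:Y_k\preceq z\}$. The \emph{hitting kernel} is
\[
H(x,z)=\sum_{a\ge0}\big(\delta V(z)\big)^aH_a(x,z)
=\E^x\Big[\prod_{k<\sigma_z}\frac{\delta V(z)}{V(Y_k)};\ \sigma_z<\infty,\ Y_{\sigma_z}=z\Big].
\]
\end{definition}

Thus $g=H(\cdot,z)$ takes values in $[0,1]$ and solves the Dirichlet problem
\begin{equation}\label{eq:dir}
g(x)=\delta V(z)\,Ug(x)\ \text{ for }x\succ z,\qquad g(z)=1,\qquad g(x)=0\ \text{ for }x\prec z.
\end{equation}

\begin{lemma}\label{lem:H}
The operator $Hf(x)=\sum_zH(x,z)f(z)$ has norm at most $2$ on $\ell^p(\pi)$ for every $p\in[1,\infty]$. For $f\ge0$ and $n\in\N_0$,
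\begin{equation}\label{eq:inter}
H(V^{-n}f)\le C_-^{-n}\,U^nHf.
\end{equation}
\end{lemma}

\begin{proof}
We have
\[
\sum_z\big(\delta V(z)\big)^aH_a(x,z)=\E^x\Big[\prod_{k<a}\frac{\delta V(Y_a)}{V(Y_k)};\ Y_a\prec Y_k\text{ for all }k<a\Big]\le\delta^a,
\]
so $H\one\le2$. By \eqref{eq:rev}, $\sum_x\pi(x)H_a(x,z)/\pi(z)$ is the $\wh U$-weight of a family of $a$-step paths which start at $z$ and stay in $\{V\ge V(z)\}$. It is therefore at most $V(z)^{-a}$, and $\sum_x\pi(x)H(x,z)\le2\pi(z)$. Interpolation proves the first claim.

The function $g=H(\cdot,z)$ satisfies $g\le(V(z)/C_-)\,Ug$ everywhere. At $x\ne z$ this follows from \eqref{eq:dir}, and at $z$ it follows from $Ug(z)\ge U(z,z)\ge C_-/V(z)$. Iterating, we get $V(z)^{-n}H(\cdot,z)\le C_-^{-n}U^nH(\cdot,z)$. Now multiply by $f(z)$ and sum over $z$.
\end{proof}

\subsection*{Pointwise estimates}
Let $B$ be a finite non-empty initial segment of $(X,\preceq)$. Put
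\[
F_n(x,y)=\sum_{z\notin B}\frac{H(x,z)\wh H(y,z)}{V(z)^n\pi(z)},
\qquad
F_n^\circ(x,y)=\sum_{z\notin B}\sum_{a+b\le n}\frac{(\delta V(z))^{a+b}H_a(x,z)\wh H_b(y,z)}{V(z)^n\pi(z)},
\]
so that $F_n^\circ\le F_n$. We also use the abbreviations
\[
\Phi_n(x,y)=\lambda_0^n\phi_0(x)\wh\phi_0(y),\qquad
\Pi_n(x,y)=\sum_{a+b\le n}\Q^x(\tau_B=a)\,\wh\Q^y(\tau_B=b)\le1.
\]

\begin{proposition}\label{pr:point}
There are $m_0\in\N$ and $C_B>0$ such that, on $X\times X$ and for all $n\in\N_0$,
\[
\tfrac12\,\Pi_{n-m_0}\Phi_n+C_-^nF_n^\circ\ \le\ u_n\ \le\ C_B\,\Pi_n\Phi_n+\delta^{-n}F_n^\circ.
\]
\end{proposition}

\begin{proof}
Consider first the $n$-step paths from $x$ to $y$ which visit $B$. Split them at the first and the last visit, and reverse the final piece using \eqref{eq:rev}. Their contribution to $q_n(x,y)$ is
\[
\sum_{a+b\le n}\ \sum_{z,w\in B}\Q^x(\tau_B=a,Y_a=z)\,q_{n-a-b}(z,w)\,\wh\Q^y(\tau_B=b,Y_b=w).
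\]
On $B\times B$ we have $q_m\le1/\min_B\nu$ for all $m$, and $q_m\ge1/2$ for $m\ge m_0$ by \eqref{eq:r}. This gives the terms containing $\Phi_n$.

A path which avoids $B$ has a least state $z\notin B$. Suppose that it visits $z$ for the first time at time $a$ and for the last time at time $n-b$. The paths with given $z,a,b$ contribute $H_a(x,z)\,R\,\wh H_b(y,z)/\pi(z)$ to $u_n(x,y)$. Here $R$ is the weight of all loops of length $n-a-b$ at $z$ which stay in $\{w:w\succeq z\}$, so that
\[
(C_-/V(z))^{n-a-b}\le R\le V(z)^{-(n-a-b)}.
\]
Summing over $z,a,b$ finishes the proof.
\end{proof}

\subsection*{Estimates in terms of the hitting kernel}
The quantities $\Pi_n$ and $F_n^\circ$ still involve the lengths of paths. This cannot be avoided in a pointwise lower bound, because $u_n(x,y)$ may vanish. The main result of this section says that path lengths become irrelevant once we take a norm in $y$.

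\begin{theorem}\label{th:hk}
There are constants $c,C_B>0$ such that the following holds for all $n\in\N_0$ and $x\in X$.
\begin{enumerate}[\upshape(a)]
\item $u_n(x,y)\le C_B\Phi_n(x,y)+\delta^{-n}F_n(x,y)$ for all $y\in X$.
\item $\|u_n(x,\cdot)\|_p\ge c\,\|\Phi_n(x,\cdot)+C_-^nF_n(x,\cdot)\|_p$ for every $p\in[1,\infty]$.
\item If the chain is reversible, then $u_{2n}(x,x)\ge c\,\big(\Phi_{2n}(x,x)+C_-^{2n}F_{2n}(x,x)\big)$.
\item With $S_n(x)=\sum_{z\notin B}H(x,z)V(z)^{-n}$ we have
\begin{equation}\label{eq:content}
\max\big\{c\lambda_0^n\phi_0,\ \tfrac12C_-^nS_n\big\}\le U^n\one\le MC_B\lambda_0^n\phi_0+2\delta^{-n}S_n.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Proposition \ref{pr:point}. Fix $x$ and put $g(z)=\one_{B^c}(z)H(x,z)V(z)^{-n}/\pi(z)$, so that $F_n(x,\cdot)=\wh Hg$. Let $p'$ be the exponent conjugate to $p$. If $f\ge0$ and $\|f\|_{p'}\le1$, then Lemma \ref{lem:H} gives
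\[
\sum_zg(z)f(z)\pi(z)\le C_-^{-n}U^nHf(x)\le2C_-^{-n}\|u_n(x,\cdot)\|_p.
\]
Hence,
\begin{equation}\label{eq:g}
\tfrac12\|F_n(x,\cdot)\|_p\le\|g\|_p\le2C_-^{-n}\|u_n(x,\cdot)\|_p.
\end{equation}
Moreover, $\lambda_0^n\phi_0(x)=U^n\phi_0(x)\le\|u_n(x,\cdot)\|_p\|\phi_0\|_{p'}$, and both ground states lie in $\ell^1(\pi)\cap\ell^\infty$. This proves (b). In the reversible case $u_{2n}(x,x)=\|u_n(x,\cdot)\|_2^2$ and $F_{2n}(x,x)=\|g\|_2^2$, which gives (c). For (d), take $p=1$ and use (a) and \eqref{eq:g}, noting that $\|u_n(x,\cdot)\|_1=U^n\one(x)$ and $\|g\|_1=S_n(x)$.
\end{proof}

\begin{remark}
Suppose that $P^2\le C_*P$, and choose $\delta\le1/(2C_*)$. Since $P^a\le C_*^{a-1}P$, the series defining $H$ gives $H(x,z)\asymp V(z)P(x,z)/V(x)$ for $x\succeq z$. Therefore
\[
V(y)F_n(x,y)\asymp\frac1{V(x)}\sum_{z\notin B,\ z\preceq x,\ z\preceq y}\frac{P(x,z)P(z,y)}{V(z)^{n-1}\mu(y)},
\]
and this is the correction term in \cite[Theorem 3.4]{CKSS}.
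\end{remark}

\section{Intrinsic contractivity properties}\label{sec:iuc}

\begin{definition}
The semigroup $\{U^n:n\in\N_0\}$ is called
\begin{itemize}
\item \emph{aIUC}, if $q_n$ is bounded on $X\times X$ for some $n$;
\item \emph{IHC}, if for all $1<p<s<\infty$ some power of $Q$ is bounded from $\ell^p(\nu)$ to $\ell^s(\nu)$;
\item \emph{pIUC}, if there is $K<\infty$ such that $\lim_{n\to\infty}\sup_yq_n(x,y)\le K$ for every $x\in X$.
\end{itemize}
\end{definition}

These are the notions of \cite{CKSS}. To see this for pIUC, note that $\sup_yq_n(x,y)$ is non-increasing in $n$. Hence the sets $A_n=\{x:\sup_yq_n(x,y)\le2K\}$ increase to $X$, and $u_n\le2K\Phi_n$ on $A_n\times X$. Clearly, aIUC implies the other two properties.

\subsection{Asymptotic intrinsic ultracontractivity}

\begin{theorem}\label{th:aiuc}
The semigroup is aIUC if, and only if, there are $C>0$ and $N\in\N$ such that
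\begin{equation}\label{eq:harnack}
H(x,z)\le C\,V(z)^NH(x,o)\quad\text{and}\quad \wh H(x,z)\le C\,V(z)^N\wh H(x,o),\qquad x,z\in X.
\end{equation}
In this case $\inf_xQ^m(x,o)>0$ for some $m\in\N$.
\end{theorem}

\begin{proof}
Let $q_N\le K$. Then $r_N\le KM$, and \eqref{eq:inter} with $f=\one_{\{z\}}$ gives
\[
V(z)^{-N}H(x,z)\le C_-^{-N}U^N\one(x)\le C\phi_0(x).
\]
Choose a finite set $D$ with $K\nu(D^c)\le1/2$. Then $Q^N(x,D)\ge1/2$ for all $x$. As $Q$ is irreducible and aperiodic, $\inf_xQ^m(x,o)>0$ for some $m$. Equivalently, $\phi_0\le CU^m(\cdot,o)$. By \eqref{eq:dir}, the function $g=H(\cdot,o)$ satisfies $\delta Ug\le g$ and $g\ge\one_{\{o\}}$. Thus $U^m(\cdot,o)\le\delta^{-m}g$, and the first inequality in \eqref{eq:harnack} follows. The second one is its dual.

Conversely, assume \eqref{eq:harnack}. Since $\delta\le1/\lambda_0$,
\[
H(x,o)\le\sum_a\lambda_0^{-a}H_a(x,o)=\frac{\phi_0(x)}{\phi_0(o)}\,\Q^x(\tau_o<\infty)\le\frac{\phi_0(x)}{\phi_0(o)}.
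\]
Hence $H(x,z)\le CV(z)^N\phi_0(x)$. Taking $x=z$ we get $\phi_0\ge cV^{-N}$, and likewise $\wh\phi_0\ge cV^{-N}$. By \eqref{eq:nu}, $\sum_zV(z)^{-2N}<\infty$, and so $S_{3N}\le C\phi_0$. Now \eqref{eq:content} shows that $r_{3N}$ is bounded, and the same holds for $\wh r_{3N}$. By \eqref{eq:r}, $q_{6N}$ is bounded.
\end{proof}

\subsection{Intrinsic hypercontractivity}
This property can be read off from the weights of single paths.

\begin{theorem}\label{th:ihc}
The following conditions are equivalent; the constants may differ from line to line.
\begin{enumerate}[\upshape(a)]
\item The semigroup is IHC.
\item There are $c,N>0$ such that $\nu\ge cV^{-N}$.
\item There is $N$ such that, for all but finitely many $x$, there are a path from $x$ to the set $\{V\le V(x)^{1/2}\}$ and a path from this set to $x$, each with at most $N$ steps and with weight at least $V(x)^{-N}$.
\item There are $C,N>0$ such that $\rho(o,x)+\rho(x,o)\le N\log V(x)+C$ for all $x$.
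\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b): This is the argument of \cite[Proposition 4.9]{CKSS}. Let $Q^n$ be bounded from $\ell^2(\nu)$ to $\ell^4(\nu)$. Testing with $\one_{\{x\}}$ gives $Q^n(x,x)\nu(x)^{1/4}\le C\nu(x)^{1/2}$, and \eqref{eq:stay} yields (b).

\smallskip
(b)$\Rightarrow$(a): We may assume $N\ge2$. Put $f=1/\phi_0$. Lemma \ref{lem:gap} and \eqref{eq:nu} show that $cV\le f\le CV^N$. By \eqref{eq:stay}, $Qf\le Cf^{1-1/N}$, and Jensen's inequality gives $Q^kf\le C_kf^{(1-1/N)^k}$. Fix $k$ with $N(1-1/N)^k\le1/2$. Arguing in the same way for the dual chain, we obtain
\[
Q^kV\le CV^{1/2}\qquad\text{and}\qquad\wh Q^kV\le CV^{1/2}.
\]
Let $\nu(|g|^2)\le1$ and $G=Q^kg$. By the Cauchy--Schwarz inequality,
\[
|G|^2\le Q^kV\cdot Q^k(|g|^2/V)\le CV^{1/2}Q^k(|g|^2/V).
\]
Therefore,
\[
\nu\big(V^{1/2}|G|^2\big)\le C\,\nu\big(VQ^k(|g|^2/V)\big)=C\,\nu\big(|g|^2V^{-1}\wh Q^kV\big)\le C.
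\]
We also have $|G|\le\nu^{-1/2}\le CV^{N/2}$, whence $\nu(|G|^{2+1/N})\le C$. So $Q^k$ is bounded from $\ell^2(\nu)$ to $\ell^{2+1/N}(\nu)$. Interpolation with the contractions on $\ell^1(\nu)$ and $\ell^\infty(\nu)$ shows that $Q^k$ is bounded from $\ell^p(\nu)$ to $\ell^{p^*}(\nu)$ for all $1<p<\infty$, where
\[
\frac1p-\frac1{p^*}=\eta\min\Big\{\frac1p,\,1-\frac1p\Big\}
\]
and $\eta\in(0,1)$ depends only on $N$. The iterates of $p\mapsto p^*$ tend to infinity, which proves (a).

\smallskip
(b)$\Rightarrow$(c): Let $N\in\N$. By \eqref{eq:nu} we have $\phi_0\ge cV^{-N}$. Since $\nu$ is finite, $\#\{V\le s\}\le Cs^N$. Put $L=V(x)$ and $m=2N+2$, and write
\[
cL^{-N}\le\lambda_0^m\phi_0(x)=\sum_{\gamma=(x,x_1,\dots,x_m)}U(\gamma)\phi_0(x_m).
\]
The paths which avoid $\{V\le L^{1/2}\}$ contribute at most $CL^{-m/2}=CL^{-N-1}$. The paths which visit $\{V>L^{N+1}\}$ also contribute at most $CL^{-N-1}$; for a visit at time $m$ we use $\phi_0\le C/V$. The number of remaining paths is at most $CL^{mN(N+1)}$. If $L$ is large, one of them must have weight at least $L^{-N'}$, where $N'$ depends only on $N$. Stopping it at its first visit to $\{V\le L^{1/2}\}$ does not decrease its weight. This gives the first path.

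In the same way we find a $\wh U$-path from $x$ to some $x'$ with $V(x')\le L^{1/2}$. Reversal multiplies its weight by $\pi(x)/\pi(x')$, see \eqref{eq:rev}. As $\pi(x)\ge c$ and $\pi(x')\le C/\phi_0(x')\le CL^{N/2}$, we get the second path.

\smallskip
(c)$\Rightarrow$(d): Let $D$ be a finite set containing $\{V<2\}$ and the exceptional states. For $x\notin D$ there is $x'$ with $\log V(x')\le\frac12\log V(x)$ and $\rho(x,o)\le N\log V(x)+\rho(x',o)$. Iterating until $D$ is reached gives $\rho(x,o)\le2N\log V(x)+\max_D\rho(\cdot,o)$. The same argument applies to $\rho(o,x)$.

\smallskip
(d)$\Rightarrow$(b): This follows from \eqref{eq:lowrho}.
\end{proof}

The two theorems show that the criterion \eqref{eq:old} survives for some kernels which satisfy the DSP only term by term.

\begin{proposition}\label{pr:weak}
Assume that $P>0$, that $P(x,z)P(z,y)\le C_*P(x,y)$ for all $x,y,z$ and some $C_*\ge1$, and that $\sum_x(P(o,x)P(x,o))^a<\infty$ for every $a>0$. Then aIUC, IHC and \eqref{eq:old} are equivalent.
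\end{proposition}

\begin{proof}
Erasing loops does not decrease the weight of a path. A self-avoiding path $(x_0,\dots,x_m)$ from $x\neq o$ to $o$ has weight at most $P(x,o)\prod_{k<m}(C_*/V(x_k))\le CP(x,o)$, because $\{V<C_*\}$ is finite. The same holds in the opposite direction. Thus Theorem \ref{th:ihc}(d) shows that IHC implies \eqref{eq:old}.

Now assume \eqref{eq:old}. Then $\sum_xV(x)^{-1/2}<\infty$, so we can fix $L_0\ge1$ with $C_*\sum_{V(y)>L_0^2}V(y)^{-1/2}\le1/2$. Given $z$, put $L=\max\{V(z),L_0\}$ and $D=\{V\le L^2\}$. Note that $\#D\le CL^2$, that $P(w,o)\ge cL^{-2N}$ for $w\in D$, and that $H(x,o)\ge\delta P(x,o)/V(x)$ for all $x$.

If $x\in D$, then $H(x,z)\le1\le CL^{2N+2}H(x,o)$. If $x\notin D$, we stop the paths in $H(x,z)$ when they enter $D$. This gives
\[
H(x,z)\le\frac{L}{V(x)}\sum_{w\in D}P(x,w)\sum_{j\ge0}\Big(C_*\sum_{y\notin D}\frac L{V(y)}\Big)^j
\le\frac{2L}{V(x)}\sum_{w\in D}\frac{C_*P(x,o)}{P(w,o)}\le CL^{2N+3}H(x,o),
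\]
where we used $L/V\le V^{-1/2}$ outside $D$. The hypotheses and \eqref{eq:old} also hold for $\wh P$. Hence \eqref{eq:harnack} is satisfied, and the semigroup is aIUC.
\end{proof}

\subsection{Progressive intrinsic ultracontractivity}
We state the criterion for the dual semigroup, since this is the one governed by $Q$. Set
\[
\theta_n=\sup_{x\in X}\Q^x(\tau_o=n).
\]

\begin{theorem}\label{th:piuc}
If $\theta_n\to0$, then $\{\wh U^n:n\in\N_0\}$ is pIUC with $K=1$. Conversely, if this semigroup is pIUC and $\lim_{x\to\infty}Q(x,y)=0$ for every $y$, then $\theta_n\to0$.
\end{theorem}

\begin{proof}
The dual semigroup is pIUC with constant $K$ if, and only if,
\begin{equation}\label{eq:dualp}
\lim_{n\to\infty}\sup_xQ^n(x,y)\le K\nu(y),\qquad y\in X.
\end{equation}
Assume that $\theta_n\to0$ and fix $y$. The numbers $d_j=|Q^j(o,y)-\nu(y)|$ are summable by \eqref{eq:r}. The strong Markov property at $\tau_o$ gives
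\[
Q^n(x,y)\le\nu(y)+\sum_{j=0}^n\theta_{n-j}d_j+\Q^x(Y_n=y,\ \tau_o>n).
\]
The sum tends to zero by dominated convergence. The last term vanishes if $y=o$. Otherwise it is at most $\theta_{n+i}/\Q^y(\tau_o=i)$, where $i$ is chosen so that the denominator is positive. This proves \eqref{eq:dualp} with $K=1$.

For the converse, note that the additional assumption implies that $Q$ maps $c_0$ into itself. Hence $f_m(y)=\Q^y(\tau_o=m)\le Q^m(y,o)$ belongs to $c_0$. For $n>m$ and every finite set $D$,
\[
\Q^x(\tau_o=n)\le Q^{n-m}f_m(x)\le\sum_{y\in D}Q^{n-m}(x,y)f_m(y)+\sup_{D^c}f_m.
\]
Using \eqref{eq:dualp} and letting $D\uparrow X$, we get $\limsup_n\theta_n\le K\nu(f_m)$. Since $\sum_m\nu(f_m)=1$, the right-hand side tends to zero as $m\to\infty$.
\end{proof}

\begin{remark}
There are two different reasons why $\theta_n$ can tend to zero. Under the DSP the intrinsic chain satisfies Doeblin's condition \cite[Theorem 6.1]{CKSS}, so $\tau_o$ is tight uniformly in the starting point. Alternatively, $\tau_o$ may tend to infinity with the starting point while its law spreads out. The next section deals with the second mechanism.
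\end{remark}

\section{Nearest-neighbour random walks}\label{sec:nn}

Let $X$ be the vertex set of a connected, locally finite graph with graph distance $d(\cdot,\cdot)$. We assume that $P(x,y)>0$ if, and only if, $d(x,y)\le1$. The potential is \emph{radial} if $V(x)=W(d(o,x))$ for a non-decreasing function $W$. The \emph{lazy simple random walk} on $\Z^d$ has $P(x,x\pm e_i)=\beta$ and $P(x,x)=1-2d\beta>0$.

\begin{theorem}\label{th:nn}
\begin{enumerate}[\upshape(a)]
\item The semigroup is never aIUC.
\item Let $V$ be radial and $\inf\{P(x,y):d(x,y)=1\}>0$. Then IHC holds if, and only if, there is $N$ such that $W(k+N)\ge W(k)^2$ for all large $k$.
\item The semigroup and its dual are pIUC provided that
\begin{equation}\label{eq:complete}
\sum_{k=0}^\infty\frac1{V(x_k)}=\infty\quad\text{for every infinite path $(x_k)$ in the graph.}
\end{equation}
\item If the graph is a tree, then pIUC is equivalent to \eqref{eq:complete}. For the lazy simple random walk on $\Z^d$ with a radial potential, pIUC is equivalent to $\sum_k1/W(k)=\infty$.
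\end{enumerate}
\end{theorem}

\begin{proof}
(a) We have $Q^m(x,o)=0$ if $d(x,o)>m$. Apply the last claim of Theorem \ref{th:aiuc}.

\smallskip
(b) We use Theorem \ref{th:ihc}(c). A path of at most $N$ steps from a state at distance $k+N$ from $o$ ends at distance at least $k$. This shows that the condition is necessary. For sufficiency, follow a geodesic from $x$ towards $o$ for $N$ steps. This path and its reversal have weight at least $(c/V(x))^N$.

\smallskip
(c) The hypothesis is the same for $P$ and $\wh P$, so by Theorem \ref{th:piuc} it is enough to prove that $\theta_n\to0$. Let $s_m$ be the minimum of $\sum_{k<m}1/V(x_k)$ over all paths $(x_0,\dots,x_m)$ in the graph with $x_m=o$. The sequence $(s_m)$ increases. It is unbounded, since otherwise K\H{o}nig's lemma would give an infinite path violating \eqref{eq:complete}.

Under $\Q^x$, condition on the sequence $x_0,\dots,x_m=o$ of states visited up to $\tau_o$, with consecutive repetitions deleted. Then $\tau_o=m+\xi_0+\dots+\xi_{m-1}$, where the $\xi_k$ are independent and $\xi_k=j$ with probability $(1-a_k)a_k^j$. Here $a_k=Q(x_k,x_k)\ge C_-/V(x_k)$. For real $s$,
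\[
\big|\E e^{is\xi_k}\big|^2=\Big(1+\frac{2a_k(1-\cos s)}{(1-a_k)^2}\Big)^{-1}\le\exp\Big(-\frac25\,a_k(1-\cos s)\Big).
\]
By Fourier inversion, every atom of $\sum_k\xi_k$ is at most $C(\sum_ka_k)^{-1/2}\le Cs_m^{-1/2}$. Fix $m_1$. The case $m\le m_1$ can only occur if $d(x,o)\le m_1$, and therefore
\[
\theta_n\le Cs_{m_1}^{-1/2}+\max_{d(x,o)\le m_1}\Q^x(\tau_o=n).
\]
Let first $n\to\infty$ and then $m_1\to\infty$.

\smallskip
(d) By local finiteness the converse part of Theorem \ref{th:piuc} applies. By symmetry between $P$ and $\wh P$, the necessity statements follow once we show that $\inf_n\theta_n>0$ when the condition fails.

Suppose that the graph is a tree and that \eqref{eq:complete} fails along some path. This path visits each vertex finitely often, so it passes through all but finitely many vertices of a geodesic ray $o=y_0,y_1,\dots$ Thus $\sum_k1/V(y_k)<\infty$. For large $k$ we have $\lambda_0V\ge2$ on the subtree formed by $y_k$ and its descendants. The equation $\lambda_0V\phi_0=P\phi_0$ then shows that the maximum of $\phi_0\in c_0$ over this subtree is attained at $y_k$. Consequently,
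\[
1-Q(y_k,y_{k-1})=\sum_{y\ne y_{k-1}}\frac{P(y_k,y)\phi_0(y)}{\lambda_0V(y_k)\phi_0(y_k)}\le\frac1{\lambda_0V(y_k)},
\]
and $\theta_n\ge\prod_{k=1}^nQ(y_k,y_{k-1})\ge c$.

Now let $X=\Z^d$ and $o=0$. Along any path we have $V(x_k)\le W(d(o,x_0)+k)$, so $\sum_k1/W(k)=\infty$ implies \eqref{eq:complete}. Suppose that the series converges, and put $M_k=\sup\{\phi_0(x):\langle x,e_1\rangle\ge k\}$. The eigenequation gives $\lambda_0W(k)M_k\le\beta M_{k-1}+M_k$. Hence $M_k\le\beta M_{k-1}/(\lambda_0W(k)-1)$ for large $k$. By the convergence of the series,
\[
\phi_0(ne_1)\le M_n\le C\prod_{k=1}^n\frac{\beta}{\lambda_0W(k)}.
\]
Following the first coordinate axis we find
\[
\theta_n\ge\Q^{ne_1}(\tau_o=n)=\frac{\phi_0(o)}{\phi_0(ne_1)}\prod_{k=1}^n\frac\beta{\lambda_0W(k)}\ge c.\qedhere
\]
\end{proof}

For the lazy simple random walk, $W(k)=(1+k)^\alpha$ thus gives pIUC exactly when $\alpha\le1$. The profile $W(k)=\exp(e^k-1)$ gives IHC but not pIUC. It grows too fast to be covered by the negative result \cite[Proposition 5.2]{CKSS}, which assumes $W(k+1)\asymp W(k)$.

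\section{Ergodicity and quasi-ergodicity}\label{sec:erg}

We return to general chains. The quasi-stationary law of the semigroup is $\omega=\wh\phi_0\pi/M$. Define
\[
t(x)=\min\{n\in\N_0:r_n(x)\le2M\}.
\]
By \eqref{eq:r} this time is finite, and for every $K>0$ there is $C_K$ such that
\begin{equation}\label{eq:tK}
r_n(x)\le K\quad\Longrightarrow\quad t(x)\le n+C_K.
\end{equation}

\subsection{The time of factorization}
Part (a) of the next theorem is a direct consequence of the spectral gap and explains the role of $t(x)$. Part (b) identifies this time.

\begin{theorem}\label{th:time}
\begin{enumerate}[\upshape(a)]
\item For $n\ge t(x)$ and $|f|\le1$,
\[
\Big|\frac{U^nf(x)}{U^n\one(x)}-\omega(f)\Big|\le C\kappa^{n-t(x)},
\]
whereas $U^n\phi_0(x)/U^n\one(x)<\omega(\phi_0)/2$ for $n<t(x)$. Moreover, for $n\ge t(x)+\wh t(y)$,
\[
|q_n(x,y)-1|\le C\kappa^{n-t(x)-\wh t(y)}.
\]
\item Let $T_B(x)=\min\{n\in\N_0:\sum_{z\notin B}H(x,z)V(z)^{-n}\le\phi_0(x)\}$. For every $\eps>0$ and every sufficiently large initial segment $B$ there is $C$ such that
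\[
(1+\eps)^{-1}T_B(x)-C\le t(x)\le(1+\eps)T_B(x)+C,\qquad x\in X.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Apply $U^{t(x)}$ to \eqref{eq:gap}. This gives $\lambda_0^{-n}U^nf(x)/\phi_0(x)=M\omega(f)+O(\kappa^{n-t(x)})$. The first claim follows on dividing by $r_n(x)\ge1/\|\phi_0\|_\infty$. The second one holds because $U^n\phi_0/U^n\one=1/r_n$ and $\omega(\phi_0)=1/M$. The third one is \eqref{eq:r}.

(b) Let $L=\min_{B^c}V$, so that $S_{n+j}\le L^{-j}S_n$. Take $B$ so large that
\[
L\ge(\delta\lambda_0)^{-1-1/\eps}\qquad\text{and}\qquad L\ge C_-^{-1/\eps}.
\]
Put $j=\lceil\eps T_B(x)\rceil$ and $n=T_B(x)+j$. By \eqref{eq:content},
\[
r_n(x)\le MC_B+2(\delta\lambda_0)^{-n}L^{-j}\le MC_B+2,
\]
and \eqref{eq:tK} gives the upper bound. For $n=t(x)$ we obtain from \eqref{eq:content} that $S_n(x)\le4MC_-^{-n}\phi_0(x)$. Hence $S_{n+j}(x)\le\phi_0(x)$ whenever $j\ge\eps n+C$, and this is the lower bound.
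\end{proof}

\subsection{Explicit bounds}
Put $h=\log(1/\phi_0)$. Note that $h(x)\to\infty$ as $x\to\infty$.

\begin{theorem}\label{th:bounds}
Let $\ell:[s_0,\infty)\to(0,\infty)$ be non-decreasing, unbounded and $1$-Lipschitz. Suppose that $\log V(x)\ge\ell(h(x))$ whenever $h(x)\ge s_0$. Then for every $\eps>0$ there is $C$ such that
\[
\frac{h(x)-\log(2M)}{\log(V(x)/C_-)}\le t(x)\le(1+\eps)\int_{s_0}^{h(x)}\frac{ds}{\ell(s)}+C,\qquad h(x)\ge s_0.
\]
In particular, if $\log V(x)\sim b\log h(x)$ as $x\to\infty$ for some $b>0$, then
\begin{equation}\label{eq:asym}
t(x)\sim\frac{h(x)}{\log V(x)}.
\end{equation}
\end{theorem}

\begin{proof}
The lower bound follows from $r_n\ge(C_-/V)^ne^h$, see \eqref{eq:stay}. For the upper bound we first note that, for every $s\ge s_0$,
\[
\frac{e^h}{V}\le Ce^{-\ell(s)}\big(e^h+e^s\big)\quad\text{on }X,
\]
with $C$ independent of $s$. Where $h\ge s$, this holds because $\ell$ is non-decreasing. Where $h<s$, it holds because $s-\ell(s)$ is non-decreasing and $V\ge1$. Together with \eqref{eq:stay} we get $r_{n+1}\le Ce^{-\ell(s)}(r_n+e^s)$.

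Fix $x$ and put $h_n=\log r_n(x)$, so that $h_0=h(x)$. The choice $s=h_n$ gives
\[
h_{n+1}\le h_n-\ell(h_n)+C\qquad\text{whenever }h_n\ge s_0.
\]
Pick $s_1\ge s_0$ such that $\ell-C\ge\ell/(1+\eps)$ on $[s_1,\infty)$. As long as $h_n,h_{n+1}\ge s_1$, we have $\int_{h_{n+1}}^{h_n}ds/\ell(s)\ge1/(1+\eps)$. Hence $h_n<s_1$ for some $n\le1+(1+\eps)\int_{s_0}^{h(x)}ds/\ell(s)$, and \eqref{eq:tK} completes the proof of the upper bound. For \eqref{eq:asym}, take $\ell(s)=(1-\eps)b\log s$ and $s_0$ large.
\end{proof}

\begin{remark}
Under IHC we may take $\ell(s)=cs$, and so $t(x)\le C\log\log V(x)$ outside a finite set. This is optimal. Indeed, for a nearest-neighbour walk we have $r_n(x)\ge\min_{d(x,y)\le n}1/\phi_0(y)$, hence $t(x)\ge d(o,x)-C$. For $W(k)=\exp(e^k-1)$ this is of order $\log\log V(x)$. On the other hand, under the DSP, IHC implies that $t$ is bounded.
\end{remark}

For light-tailed kernels, $h$ can be computed from the action by an argument of Agmon type.

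\begin{lemma}\label{lem:agmon}
If $\sup_x\sum_yP(x,y)^\eps<\infty$ for every $\eps>0$, then $h(x)\sim\rho(x,o)$ as $x\to\infty$.
\end{lemma}

\begin{proof}
In view of \eqref{eq:lowrho} it suffices to show that $\phi_0\le Cf$, where $f=e^{-(1-\eps)\rho(\cdot,o)}$ and $0<\eps<1$. The triangle inequality for $\rho$ gives $U(x,y)f(y)\le U(x,y)^\eps f(x)$. Hence $Uf\le CV^{-\eps}f\le\lambda_0f$ outside a finite set $D$, which we choose to contain $\{\lambda_0V<2\}$. Take $C$ such that $w=\phi_0-Cf\le0$ on $D$. Outside $D$ we have $w\le Uw/\lambda_0\le\frac12\sup w^+$. Therefore $w\le0$ on $X$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Overview}
Let $X=\Z^d$, with counting measure $\mu$ and Euclidean norm $|\cdot|$. We consider symmetric kernels with
\[
P(x,y)\asymp e^{-|x-y|^\gamma},\qquad\gamma>0,
\]
and the lazy simple random walk. For $\gamma\ge1$ the DSP fails, since $P^2(0,ne_1)\ge cnP(0,ne_1)$. Table \ref{tab} lists the necessary and sufficient conditions. In the first two rows the potential is an arbitrary confining function, and the inequalities are required for some $c>0$ and all large $|x|$. In the last column $V(x)\asymp(1+|x|)^\alpha$ with $\alpha>0$, and $c_\gamma=\gamma(\gamma-1)^{1/\gamma-1}$.

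\begin{table}[ht]\centering
\caption{Contractivity and time of factorization for random walks on $\Z^d$}\label{tab}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{@{}llll@{}}
\toprule
steps & IHC & aIUC & $t(x)\sim$\\
\midrule
$0<\gamma\le1$ & $\log V(x)\ge c|x|^\gamma$ & $\log V(x)\ge c|x|^\gamma$ & $|x|^\gamma/(\alpha\log|x|)$\\
$\gamma>1$ & $\log V(x)\ge c|x|^\gamma$ & never & $c_\gamma|x|/(\alpha\log|x|)^{1/\gamma}$\\
simple walk & $W(k+N)\ge W(k)^2$ ($V$ radial) & never & $|x_1|+\dots+|x_d|$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Justification of the entries}

\subsubsection*{Hypercontractivity}
If $\log V(x)\ge c|x|^\gamma$ for large $|x|$, then the loop $(o,x,o)$ satisfies Theorem \ref{th:ihc}(d). Conversely, assume IHC. The paths in Theorem \ref{th:ihc}(c) have at most $N$ steps, each of length at most $C(\log V(x))^{1/\gamma}$, and they reduce $\log V$ by at least one half. Iterating and summing a geometric series, we get $|x|\le C(\log V(x))^{1/\gamma}+C$. For the simple walk see Theorem \ref{th:nn}(b).

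\subsubsection*{Ultracontractivity}
If $\gamma\le1$, then $s\mapsto s^\gamma$ is subadditive and Proposition \ref{pr:weak} applies. Let $\gamma>1$ and fix $y$. For large $|x|$, some lattice neighbour $y'$ of $y$ satisfies $|x-y'|\le|x-y|-c$. Thus
\[
Q(x,y)\le\frac{Q(x,y)}{Q(x,y')}=\frac{P(x,y)\phi_0(y)}{P(x,y')\phi_0(y')}\longrightarrow0,\qquad x\to\infty.
\]
It follows that $Q^m(\cdot,o)\in c_0$ for every $m$, and Theorem \ref{th:aiuc} rules out aIUC. For the simple walk see Theorem \ref{th:nn}(a).

\subsubsection*{The time $t(x)$}
Put $v=\alpha\log|x|$. A step of length $s$ from $z$ has the action $s^\gamma+\log V(z)+O(1)$. For $\gamma\le1$, subadditivity shows that the direct jump is asymptotically optimal, and $\rho(x,o)\sim|x|^\gamma$.

Let $\gamma>1$. In any path from $x$ to $o$, the steps which start outside the ball of radius $|x|/\log|x|$ about the origin have total length at least $(1-o(1))|x|$. Each of them has action at least
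\[
s^\gamma+(1-o(1))v\ge(1-o(1))\,c_\gamma\,s\,v^{1-1/\gamma}.
\]
Steps of length $(v/(\gamma-1))^{1/\gamma}+O(1)$ along the segment from $x$ to $o$ attain this bound asymptotically. Hence $\rho(x,o)\sim c_\gamma|x|v^{1-1/\gamma}$. The same argument gives $\rho(x,o)\sim(|x_1|+\dots+|x_d|)\,v$ for the simple walk.

In all cases Lemma \ref{lem:agmon} applies and $\log V\sim b\log h$ for some $b>0$. So \eqref{eq:asym} gives the last column of Table \ref{tab}.

These times are also sharp for the heat kernel itself. By \eqref{eq:stay} we have $q_n(x,x)\ge(C_-/V(x))^n/\nu(x)$, and here $\log(1/\nu)\sim2h$. Combining this with Theorem \ref{th:time}(a), we obtain for every $\eps>0$, as $x\to\infty$,
\[
q_n(x,x)\to\infty\quad\text{if }n\le(2-\eps)t(x),\qquad q_n(x,x)\to1\quad\text{if }n\ge(2+\eps)t(x).
\]

\begin{thebibliography}{99}

\bibitem{Ag} S.~Agmon. \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}. Princeton University Press, 1982.

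\bibitem{BK} M.~Baraniewicz and K.~Kaleta. Smoothing on $L^1$ for ground state transformed semigroups in non-local settings. Preprint, arXiv:2602.17178.

\bibitem{CW1} X.~Chen and J.~Wang. Intrinsic contractivity properties of Feynman--Kac semigroups for symmetric jump processes with infinite range jumps. \emph{Front. Math. China}, 10:753--776, 2015.

\bibitem{CW2} X.~Chen and J.~Wang. Intrinsic ultracontractivity of Feynman--Kac semigroups for symmetric jump processes. \emph{J. Funct. Anal.}, 270:4152--4195, 2016.

\bibitem{CKSS} W.~Cygan, K.~Kaleta, R.~L.~Schilling, and M.~\'Sliwi\'nski. Heat kernels, intrinsic contractivity and ergodicity of discrete-time Markov chains killed by potentials. Preprint, arXiv, April 2025.

\bibitem{CKS} W.~Cygan, K.~Kaleta, and M.~\'Sliwi\'nski. Decay of harmonic functions for discrete time Feynman--Kac operators with confining potentials. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 19:1071--1101, 2022.

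\bibitem{DS} E.~B.~Davies and B.~Simon. Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians. \emph{J. Funct. Anal.}, 59:335--395, 1984.

\bibitem{Hey} D.~P.~Heyman. A decomposition theorem for infinite stochastic matrices. \emph{J. Appl. Probab.}, 32:893--901, 1995.

\bibitem{KKL} K.~Kaleta, M.~Kwa\'snicki, and J.~L\H{o}rinczi. Contractivity and ground state domination properties for non-local Schr\"odinger operators. \emph{J. Spectr. Theory}, 8:165--189, 2018.

\bibitem{KL} K.~Kaleta and J.~L\H{o}rinczi. Pointwise eigenfunction estimates and intrinsic ultracontractivity-type properties of Feynman--Kac semigroups for a class of L\'evy processes. \emph{Ann. Probab.}, 43:1350--1398, 2015.

\bibitem{KS1} K.~Kaleta and R.~L.~Schilling. Progressive intrinsic ultracontractivity and heat kernel estimates for non-local Schr\"odinger operators. \emph{J. Funct. Anal.}, 279:108606, 2020.

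\bibitem{KS2} K.~Kaleta and R.~L.~Schilling. Quasi-ergodicity of compact strong Feller semigroups on $L^2$. \emph{J. Inst. Math. Jussieu}, 24:541--584, 2025.

\bibitem{KKR} O.~Kavian, G.~Kerkyacharian, and B.~Roynette. Quelques remarques sur l'ultracontractivit\'e. \emph{J. Funct. Anal.}, 111:155--196, 1993.

\bibitem{KP} M.~Keller and F.~Pogorzelski. Agmon estimates for Schr\"odinger operators on graphs. Preprint, arXiv, 2021.

\bibitem{KuSz} T.~Kulczycki and K.~Sztonyk. Intrinsic ultracontractivity for Schr\"odinger semigroups based on cylindrical fractional Laplacian on the plane. Preprint, arXiv:2407.14325.

\bibitem{Ro} J.~Rosen. Sobolev inequalities for weight spaces and supercontractivity. \emph{Trans. Amer. Math. Soc.}, 222:367--376, 1976.

\bibitem{Roe} U.~R\"osler. The tail $\sigma$-field of time-homogeneous one-dimensional diffusion processes. \emph{Ann. Probab.}, 7:847--857, 1979.

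\bibitem{SMH} C.~Schwerdt, A.~Mill, and D.~Hundertmark. Intrinsic ultracontractivity for a class of Schr\"odinger semigroups in $L^2(\mathbb R^n)$ by logarithmic Sobolev inequalities. Preprint, arXiv:2602.04685.

\end{thebibliography}

\end{document}
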